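\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\WW}{\mathbb{W}}
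\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CY}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}

\title{Global strong solutions of the compressible Navier--Stokes system\\ on a domain in persistent motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the barotropic compressible Navier--Stokes system with the no-slip condition on a bounded domain transported by a given field $\vV$. Kreml, Ne\v{c}asov\'a and Piasecki obtained global strong solutions when the derivatives of $\vV$ are small and decay exponentially. We show that no decay is needed. Slow motions with arbitrarily large total deformation produce global solutions, and smallness is required only in $L_2$. The motion may also contain a fast rigid rotation, and the shape may degenerate as $t\to\infty$ under a speed limit which depends on the current shape. These results hold in the $L_p-L_q$ framework for all $1<p<\infty$ and $2\le d<q<\infty$. For $p\ge2$ the solutions are exponentially stable, and periodic motions produce periodic flows. Without smallness, global existence fails.
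\end{abstract}

\section{Introduction}

This paper deals with a viscous barotropic gas in a container with moving walls. The density $\vr$ and the velocity $\vu$ of the gas satisfy
\begin{align}
&\de_t\vr+\dv(\vr\vu)=0,\label{CE}\\
&\de_t(\vr\vu)+\dv(\vr\vu\otimes\vu)+\nabla\pi(\vr)=\dv\St(\nabla\vu)\label{ME}
\end{align}
in a bounded domain $\Omega_t\subset\R^d$, $d\ge2$. The pressure $\pi\in C^2(0,\infty)$ satisfies $\pi'>0$. With $\DD\vu$ denoting the symmetric part of the Jacobi matrix $\nabla\vu$, the viscous stress is
\[
\St(\nabla\vu)=2\mu\Big(\DD\vu-\frac1d\dv\vu\,\II\Big)+\zeta\dv\vu\,\II,\qquad \mu>0,\ \zeta\ge0 .
\]
Thus $\dv\St(\nabla\vu)=\CL\vu:=\mu\Delta\vu+\nu\nabla\dv\vu$, where $\nu=(1-2/d)\mu+\zeta\ge0$. The container is carried by a given field $\vV$, that is, $\Omega_t=\bX_\vV(t;0,\Omega_0)$, where
\[
\de_t\bX_\vV(t;t_0,x)=\vV\big(t,\bX_\vV(t;t_0,x)\big),\qquad \bX_\vV(t_0;t_0,x)=x .
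\]
The boundary and initial conditions are
\begin{equation}\label{IBC}
\vu=\vV\ \text{ on }\de\Omega_t,\qquad (\vr,\vu)|_{t=0}=(\vr_0,\vu_0)\ \text{ in }\Omega_0 .
\end{equation}

On a fixed domain, global strong solutions near a constant state go back to Matsumura and Nishida \cite{MN}. Valli \cite{Va} allowed small forces which do not decay, and derived periodic solutions from a stability estimate. Large potential forces were treated in \cite{MP}. The maximal regularity approach was developed in \cite{So,MZ,Da1,ES}, and Danchin and Tolksdorf \cite{DT} reached the critical regularity.

On moving domains, weak solutions were constructed in \cite{FNS,FKNNS} and local strong solutions in \cite{KNP1}. The work closest to ours is that of Kreml, Ne\v{c}asov\'a and Piasecki \cite{KNP}. For $d=3$ and $\frac2p+\frac3q<1$ they prove local well-posedness in the $L_p-L_q$ class. They also prove global well-posedness if the initial perturbation is small in $W^1_q\times B^{2-2/p}_{q,p}$ and
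\begin{equation}\label{KNP}
\|e^{\gamma_0 t}(\de_t\vV,\nabla\vV,\nabla^2\vV)\|_{L_p(0,\infty;L_q)}\le\ep,\qquad\gamma_0>0 .
\end{equation}
Under \eqref{KNP} the total deformation of the container is small and its shape converges exponentially. This excludes periodic motions, steady rotations and all large changes of shape, however slow. Some special configurations have been studied separately, such as slowly expanding balls \cite{YZ} and slowly rotating flows in a fixed symmetric domain with slip \cite{Liu}. For incompressible fluids, periodic flows driven by small periodic motions of the boundary are constructed in \cite{FKTW,FT}.

Our purpose is to remove the decay assumption and the restriction on the size of the deformation, and to cover all exponents $p\in(1,\infty)$.

\subsection{Notation}

Throughout the paper
\[
1<p<\infty,\qquad d<q<\infty,
\]
and $\vV\in L_p(0,T;W^2_q(\R^d))\cap W^1_p(0,T;L_q(\R^d))$ for every finite $T$. Only the values of $\vV$ on $\overline{\Omega}_t$ matter, so in examples we tacitly cut it off at infinity. Spatial norms of Eulerian quantities are taken over the current domain $\Omega_t$, also in expressions such as $L_p(J;W^k_q)$. We write $\|\cdot\|_s$ for the $L_s$ norm, $H^1=W^1_2$, $H^{-1}=(H^1_0)^*$, $p'=p/(p-1)$, and
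\[
I_t=(t,t+1),\qquad D_tf=\de_tf+\vV\cdot\nabla f,\qquad \dot f=\de_tf+\vu\cdot\nabla f .
\]

Fix a bounded $C^2$ domain $\CO$; if $\Omega_0$ is of class $C^2$, one may take $\CO=\Omega_0$. A \emph{chart} of $\Omega$ is a $C^1$ diffeomorphism $\Phi:\overline\CO\to\overline\Omega$ which belongs to $W^2_q(\CO)$. Its \emph{size} is
\[
1+\|\nabla\Phi\|_{W^1_q(\CO)}+\|(\nabla\Phi)^{-1}\|_{\infty},
\]
and $\kappa(\Omega)$ is the infimum of the sizes of all charts of $\Omega$. We always assume $\kappa(\Omega_0)<\infty$. A bound on $\kappa(\Omega_t)$ restricts only the shape of $\Omega_t$. It does not bound the derivatives of $\bX_\vV$. All constants may depend on $d,p,q,\mu,\zeta,\pi$ and $\CO$.

The space of initial velocities is
\[
\CB(\Omega)=\big(L_q(\Omega),\,W^2_q(\Omega)\cap H^1_0(\Omega)\big)_{1-1/p,p}.
\]
It equals $B^{2-2/p}_{q,p}(\Omega)$ if $\frac2p+\frac1q>2$, and the subspace of functions with zero trace if $\frac2p+\frac1q<2$. A \emph{strong solution} on $(0,T)$ is a solution of \eqref{CE}--\eqref{IBC} with
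\[
\vu\in L_p(0,T;W^2_q),\quad \vr\in L_\infty(0,T;W^1_q),\quad \de_t\vr,\de_t\vu\in L_p(0,T;L_q),\quad\inf\vr>0 .
\]
On a fixed domain we use the spaces
\[
\EE(T)=L_p(0,T;W^2_q)\cap W^1_p(0,T;L_q),\qquad \CY(T)=W^1_p(0,T;W^1_q)\times\EE(T).
\]
The motion is measured on unit time intervals by
\[
[\vV]_t=\|D_t\vV\|_{L_p(I_t;L_q)}+\|\nabla\vV\|_{L_p(I_t;W^1_q)} .
\]

Let $M=\int_{\Omega_0}\vr_0$. A \emph{reference density} is a positive function $r$ with $\int_{\Omega_t}r=M$ for all $t$; the basic example is $r=M/|\Omega_t|$. Given $r$, we put $\sigma=\vr-r$, $\vw=\vu-\vV$ and
\begin{gather*}
z(t)=\|\sigma(t)\|_2+\|\vw(t)\|_2,\qquad Z(t)=\|\sigma(t)\|_{W^1_q}+\|\vw(t)\|_{\CB(\Omega_t)},\\
N(J)=\sup_JZ+\|\vw\|_{L_p(J;W^2_q)}+\|\dot\vw\|_{L_p(J;L_q)} .
\end{gather*}

\subsection{Main results}

We begin with the local theory, in which the monotonicity of $\pi$ plays no role.

\begin{Theorem}\label{t:loc}
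Let $\vr_0\in W^1_q(\Omega_0)$, $\inf\vr_0>0$ and $\vu_0-\vV(0)\in\CB(\Omega_0)$. Then \eqref{CE}--\eqref{IBC} has a unique strong solution on some interval $(0,T)$. The time $T$ and the norms of the solution are controlled by an upper bound for $\kappa(\Omega_0)$, $\|1/\vr_0\|_\infty$, the norms of the data and the norm of $\vV$ on $(0,1)$.
\end{Theorem}

The next theorem is our main result. The constant $K$ in it is arbitrary.

\begin{Theorem}\label{t:glob}
Let $r=M/|\Omega_t|$. For every $K\ge1$ there are $\ep,\gamma,C>0$ with the following property. Assume that for all $t\ge0$
\begin{gather}
\kappa(\Omega_t)\le K,\qquad[\vV]_t\le K,\qquad K^{-1}\le M\le K,\qquad Z(0)\le K,\label{H1}\\
z(0)\le\ep,\qquad\inf_{\bc\in\R^d}\,\sup_{s\in I_t}\|\vV(s)-\bc\|_{L_2(\Omega_s)}\le\ep.\label{H2}
\end{gather}
Then the strong solution is global, $r/2\le\vr\le2r$, and for all $t\ge0$
\begin{equation}\label{est:glob}
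N(I_t)\le C\Big(e^{-\gamma t}Z(0)+\sup_{0\le s\le t}e^{-\gamma(t-s)}[\vV]_s\Big).
\end{equation}
\end{Theorem}

\begin{Remark}
The condition on $\vV$ in \eqref{H2} holds if $\sup_t[\vV]_t$ is small, see \eqref{osc}. If $\sum_{k\ge0}[\vV]_k$ is small, then the bound on $\kappa(\Omega_t)$ is automatic as well, by Lemma \ref{l:kappa}. Condition \eqref{KNP} gives $[\vV]_t\le C\ep e^{-\gamma_0t}$, where $C$ depends on the size of $\vV(0)$ through the term $\vV\cdot\nabla\vV$. In this case we recover the global existence of \cite{KNP}, with exponential decay. New examples are the fields $\delta\vV_0(\delta t,x)$ with small $\delta$, where $\vV_0$ is smooth and periodic in time and produces a periodic deformation of any amplitude. Another is a rapid vibration $\delta\cos(t/\delta)\mathbf a(x)$, whose acceleration is not small.
\end{Remark}

We deduce Theorem \ref{t:glob} from a more general statement, in which only the symmetric part of $\nabla\vV$ is small. Let $h$ be the enthalpy, $h'(s)=\pi'(s)/s$. The residuals of the pair $(r,\vV)$ are
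\begin{gather*}
\ell=\de_tr+\dv(r\vV),\qquad\vm=D_t\vV+\nabla h(r),\\
\CR(J)=\|\DD\vV\|_{L_p(J;W^1_q)}+\|\ell\|_{L_p(J;W^1_q)}+\|\vm\|_{L_p(J;L_q)} .
\end{gather*}
For $J=(t_0,t_1)$ we also use the weak norm
\[
\langle\vf\rangle_J=\sup_{t\in J}\Big\|\int_{t_0}^t\vf\big(s,\bX_\vV(s;t_0,\cdot)\big)\,ds\Big\|_{L_2(\Omega_{t_0})}.
\]

\begin{Theorem}\label{t:gen}
For every $K\ge1$ there are $\ep,\gamma,C>0$ with the following property. Let $r$ be a reference density, and assume that for all $t\ge0$
\begin{gather}
\kappa(\Omega_t),\ \ [\vV]_t,\ \ \CR(I_t),\ \ \|r(t)\|_{W^2_q},\ \ \|1/r(t)\|_\infty,\ \ Z(0)\ \le K,\label{G1}\\
z(0)+\|\DD\vV\|_{L_2(I_t;L_2)}+\|\ell\|_{L_1(I_t;L_2)}+\langle\vm\rangle_{I_t}\le\ep.\label{G2}
\end{gather}
Then the strong solution is global, $r/2\le\vr\le2r$, and for all $t\ge0$
\begin{equation}\label{est:gen}
N(I_t)\le C\Big(e^{-\gamma t}Z(0)+\sup_{0\le s\le t}e^{-\gamma(t-s)}\CR(I_s)\Big).
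\end{equation}
\end{Theorem}

\begin{Remark}
If $d=3$, $\vV=\omega\times x$ and $h(r)=\frac12|\omega\times x|^2+\mathrm{const}$, then $\CR=0$. Hence rigid rotation is exponentially stable in a container of any shape, at every angular velocity for which $r$ stays away from vacuum. Small persistent deformations may be added to the rotation as long as \eqref{G1} holds.
\end{Remark}

The uniform bound on the shapes can be dropped if the admissible speed depends on the current shape.

\begin{Theorem}\label{t:deg}
Let $r=M/|\Omega_t|$. There is a nonincreasing function $\ep_M:[1,\infty)\to(0,1]$, depending only on $M$, such that the strong solution is global whenever
\[
Z(0)\le\ep_M\big(\kappa(\Omega_0)\big)\qquad\text{and}\qquad[\vV]_t\le\ep_M\big(\kappa(\Omega_t)\big)\quad\text{for all }t\ge0 .
\]
\end{Theorem}

In particular, \emph{every} motion admits global strong solutions once it is performed slowly enough, see Remark \ref{r:slow}. Our next result describes the long time behaviour.

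\begin{Theorem}\label{t:stab}
Let $p\ge2$. For every $K\ge1$ there are $\ep,\gamma,C>0$ such that, if \eqref{G1}, \eqref{G2} and $\sup_t\CR(I_t)\le\ep$ hold, then the following is true.

(i) Any two solutions with the same $\vV$ and $r$, whose data obey \eqref{G1} and \eqref{G2}, satisfy
\[
\|(\vr_1-\vr_2,\vu_1-\vu_2)(t)\|_2\le Ce^{-\gamma t}\|(\vr_1-\vr_2,\vu_1-\vu_2)(0)\|_2 .
\]

(ii) If $\vV$, $\Omega_t$ and $r$ are periodic in time with a common period $P$, then there is a $P$-periodic strong solution of mass $M$. It attracts all solutions from (i) exponentially in $L_2$.
\end{Theorem}

It is natural to ask whether \eqref{H1} alone implies global existence. It does not, as we deduce from the implosion theorem of Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG}, which builds on \cite{MRRS}.

\begin{Theorem}\label{t:blow}
Let $d=3$ and $\pi(\vr)=\frac57\vr^{7/5}$. There are smooth data with $\inf\vr_0>0$ and a field $\vV$, vanishing for large $t$, such that all $\Omega_t$ are balls, \eqref{H1} holds for some $K$ (with $\CO=\Omega_0$), and the density becomes unbounded in finite time.
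\end{Theorem}

We do not know whether just one of the two conditions in \eqref{H2} can be omitted.

Without decay of $\nabla\vV$, one Lagrangian chart cannot serve for all times. We therefore restart the coordinates on intervals of a fixed large length and prove two estimates on each of them. A relative energy inequality keeps $z$ small. A maximal regularity estimate, whose leading constant depends neither on the length of the interval nor on the size of the solution, shows that $Z$ contracts up to the residuals and a multiple of $z$. Section 2 introduces the coordinates and Section 3 contains the linear theory. Theorem \ref{t:loc} is proved in Section 4, Theorems \ref{t:glob}--\ref{t:stab} in Section 5, and Theorem \ref{t:blow} in Section 6.

\section{Lagrangian transformation}

\begin{Lemma}\label{l:flow}
Let $\vu\in L_1(0,T;W^2_q)$ and $\vu=\vV$ on $\de\Omega_t$. Then the flow $\bX_\vu(t;t_0,\cdot)$ is a $C^1$ diffeomorphism of $\overline\Omega_{t_0}$ onto $\overline\Omega_t$ which coincides with $\bX_\vV$ on $\de\Omega_{t_0}$. With $A=|\int_{t_0}^t\|\nabla\vu\|_\infty ds|$ we have
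\begin{equation}\label{flow}
\|(\nabla\bX_\vu)^{\pm1}-\II\|_\infty\le e^A-1,\qquad\|\nabla^2\bX_\vu\|_q\le Ce^{CA}\Big|\int_{t_0}^t\|\nabla^2\vu\|_q\,ds\Big| .
\end{equation}
\end{Lemma}

\begin{proof}
A field in $L_1(0,T;W^2_q(\R^d))$ lies in $L_1(0,T;C^1_b)$, so its flow consists of $C^1$ diffeomorphisms. They belong locally to $W^2_q$, as one sees by mollifying the field. This applies to $\vV$. Hence $\kappa(\Omega_t)$ is locally bounded in $t$, and $\vu$ has an extension of the same class. Trajectories of $\vV$ on the boundary are trajectories of this extension. By uniqueness the two flows agree on the boundary, and no other trajectory meets it. Finally, \eqref{flow} follows from Gronwall's lemma applied to $\de_t\nabla\bX_\vu=(\nabla\vu\circ\bX_\vu)\nabla\bX_\vu$ and to the gradient of this equation.
\end{proof}

For a matrix field $B$ on $\CO$, let $\nabla_B$, $\dv_B$ and $\CL_B$ be the operators obtained from $\nabla$, $\dv$ and $\CL$ by replacing $\de_{x_i}$ with $\sum_jB_{ij}\de_{y_j}$.

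\begin{Lemma}\label{l:lag}
Let $(\vr,\vu)$ be a strong solution on $(0,T)$, let $\Phi$ be a chart of $\Omega_0$, and put $\bY(t)=\bX_\vu(t;0,\Phi)$ and $B=(\nabla\bY)^{-\top}$. Then $\tilde\vu=\vu\circ\bY$ and $\vw\circ\bY$ belong to $\EE(T)$. With $\tilde\vr=\vr\circ\bY$ we have
\begin{equation}\label{lag}
\tilde\vr\,\de_t\tilde\vu=\CL_B\tilde\vu-\nabla_B\pi(\tilde\vr),\qquad
\tilde\vr=(\vr_0\circ\Phi)\frac{\det\nabla\Phi}{\det\nabla\bY},\qquad \bY=\Phi+\int_0^t\tilde\vu\,ds .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\vV\in L_\infty(0,T;L_q)$ and $\nabla\vu\in L_p(0,T;L_\infty)$, we have $D_t\vu\in L_p(0,T;L_q)$. Integration along $\bX_\vV$ gives $\vu\in L_\infty(0,T;L_q)$. Hence $\vu\cdot\nabla\vu$ and $\vu\cdot\nabla\vV$ belong to $L_p(0,T;L_q)$, and so do $\dot\vu$ and $\dot\vw$. The assertions now follow from \eqref{flow} and the chain rule $\de_t(f\circ\bY)=\dot f\circ\bY$.
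\end{proof}

\section{Linear theory and auxiliary results}

\subsection{$L_p-L_q$ maximal regularity}

\begin{Proposition}\label{p:lame}
Let $a>0$ and $B$ be independent of time, with $\|(a,B)\|_{W^1_q(\CO)}+\|(1/a,B^{-1})\|_\infty\le K$. There are $T_0,C>0$, depending only on $K$, such that for $T\le T_0$ the problem
\[
\de_t\vv-a\CL_B\vv=\vf,\qquad\vv|_{\de\CO}=0,\qquad\vv(0)=\vv_0
\]
has a unique solution in $\EE(T)$, and $\|\vv\|_{\EE(T)}\le C(\|\vv_0\|_{\CB(\CO)}+\|\vf\|_{L_p(0,T;L_q)})$.
\end{Proposition}

\begin{proof}
The principal symbol $a(\mu|B\xi|^2\II+\nu B\xi\otimes B\xi)$ is symmetric and positive definite, with continuous coefficients. The Dirichlet problem for such an operator on a bounded $C^2$ domain has maximal $L_p-L_q$ regularity on $(0,1)$ by \cite[Theorem 8.2]{DHP}. The constant is stable under uniformly small perturbations of the coefficients, and our coefficients lie in a compact subset of $C(\overline\CO)$. So it depends only on $K$. The first order part of $a\CL_B\vv$ is bounded in $L_q$ by $C\|\nabla\vv\|_\infty\le\lambda\|\vv\|_{W^2_q}+C_\lambda\|\vv\|_q$ for any $\lambda>0$. If $\vv(0)=0$, then $\|\vv\|_{L_p(0,T;L_q)}\le T\|\de_t\vv\|_{L_p(0,T;L_q)}$. Thus a Neumann series takes care of this part for small $T$.
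\end{proof}

\subsection{Exponential decay}

We turn to the system
\begin{equation}\label{lin}
\de_t\vv-a\CL_B\vv+b\nabla_B\eta=\vf,\qquad\de_t\eta+\dv_B\vv=g,\qquad\vv=0\ \text{ on the boundary},
\end{equation}
and write
\[
\CF_\gamma=\|\eta(0)\|_{W^1_q}+\|\vv(0)\|_\CB+\|e^{\gamma t}\vf\|_{L_p(0,T;L_q)}+\|e^{\gamma t}g\|_{L_p(0,T;W^1_q)} .
\]
For constant coefficients the following result is known \cite{ST,ES}; see also \cite[Section 3]{KNP}.

\begin{Proposition}\label{p:const}
Let $G$ be a bounded smooth domain, let $a,b>0$ be constants and $B=\II$. The operator $(\eta,\vv)\mapsto(-\dv\vv,a\CL\vv-b\nabla\eta)$ with the Dirichlet condition generates an exponentially stable analytic semigroup on $\{\eta\in W^1_q(G):\int_G\eta=0\}\times L_q(G)$, and has maximal $L_p$ regularity. Consequently every solution $(\eta,\vv)\in\CY(T)$ of \eqref{lin} on $G$ with $\int_G\eta=0$ satisfies
\[
\|(\eta,\vv)\|_{\CY(T)}\le C\CF_0,
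\]
where $C$ does not depend on $T$.
\end{Proposition}

We need a version for variable coefficients. It is obtained by localization, as in \cite{MZ}. What matters is that the leading constant is independent of $T$ and of the bound on $\nabla B$.

\begin{Proposition}\label{p:var}
For every $K\ge1$ there are $\delta_0,\gamma_1,C_0>0$ with the following property. Let $a_0,b_0>0$ and $B_0$ be independent of time, with
\[
\|(a_0,b_0,B_0)\|_{W^1_q(\CO)}+\|(1/a_0,1/b_0,B_0^{-1})\|_\infty\le K .
\]
Let $a,b,B$ satisfy $|(a,b,B)-(a_0,b_0,B_0)|\le\delta_0$ on $(0,T)\times\CO$ and $\|\nabla B\|_{L_\infty(0,T;L_q)}\le R$. Then every solution $(\eta,\vv)\in\CY(T)$ of \eqref{lin} on $\CO$ satisfies
\begin{equation}\label{est:lin}
\|e^{\gamma_1t}(\eta,\vv)\|_{\CY(T)}\le C_0\CF_{\gamma_1}+C(K,R)\|e^{\gamma_1t}(\eta,\vv)\|_{L_p(0,T;L_2)} .
\end{equation}
\end{Proposition}

\begin{proof}
\textbf{Step 1.} Fix a bounded smooth domain $G\subset\{x_d>0\}$ which contains the unit half-ball. The constant in Proposition \ref{p:const} is stable under small changes of $a$ and $b$, so it is uniform on compact sets of positive $a,b$. It is also uniform over rotations and translations of $G$. If $\eta$ does not have zero mean, we subtract from $\eta$ and $g$ their means $\bar\eta$ and $\bar g$, which satisfy $\de_t\bar\eta=\bar g$. This gives, for all solutions on $G$,
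\begin{equation}\label{model}
\|(\eta,\vv)\|_{\CY(T)}\le C(K)\big(\CF_0+\|\eta\|_{L_p(0,T;L_q)}\big).
\end{equation}

\textbf{Step 2.} Cover $\overline\CO$ by finitely many balls of radius at most $s$, each of which is contained in $\CO$ or centred on $\de\CO$. Let $y_j$ be the centres and $\{\chi_j\}$ a subordinate smooth partition of unity. For small $s$ there is a $C^2$ change of variables $\Theta_j$ on the $j$th ball, with $\nabla\Theta_j(y_j)=B_0(y_j)^{-\top}$, which flattens the boundary if $y_j\in\de\CO$. Then $(\eta_j,\vv_j)=(\chi_j\eta,\chi_j\vv)\circ\Theta_j^{-1}$, extended by zero, is defined on a rigid copy of $G$, and $\vv_j$ vanishes on its boundary.

In the new variables the coefficients differ from $(a_0(y_j),b_0(y_j),\II)$ by at most $C(K)(\delta_0+s^{1-d/q})$ on the support of $(\eta_j,\vv_j)$. So this pair solves \eqref{lin} with these constant coefficients. The right hand sides are the localized $\vf$ and $g$, plus errors whose norm in $L_q\times W^1_q$ is at most
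\[
C(K)(\delta_0+s^{1-d/q})\big(\|\vv_j\|_{W^2_q}+\|\eta_j\|_{W^1_q}\big)+C(K,R,s)\big(\|\vv\|_{W^1_\infty}+\|\eta\|_q\big).
\]
The second term collects all expressions in which a derivative falls on $\chi_j$, $\nabla\Theta_j$ or $B$. Note that $a$ and $b$ are never differentiated. We choose $s$ and $\delta_0$, depending only on $K$, so that the first term is absorbed in \eqref{model}. The covering then depends only on $K$, and summation over $j$ gives
\[
\|(\eta,\vv)\|_{\CY(T)}\le C(K)\CF_0+C(K,R)\big(\|\vv\|_{L_p(0,T;W^1_\infty)}+\|\eta\|_{L_p(0,T;L_q)}\big).
\]
The embeddings $W^2_q\subset W^1_\infty$ and $W^1_q\subset L_q$ are compact. Ehrling's lemma therefore yields \eqref{est:lin} with $0$ in place of $\gamma_1$.

\textbf{Step 3.} The pair $e^{\gamma_1t}(\eta,\vv)$ solves \eqref{lin} with the right hand sides $e^{\gamma_1t}(\vf+\gamma_1\vv)$ and $e^{\gamma_1t}(g+\gamma_1\eta)$. The new terms are absorbed if $\gamma_1=\gamma_1(K)$ is small.
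\end{proof}

\subsection{Embedding results}

If $(\eta,\vv)\in\CY(T)$ and $\vv|_{\de\CO}=0$, then $(\eta,\vv)\in C([0,T];W^1_q\times\CB)$ by \cite[Theorem III.4.10.2]{Am}. Moreover
\begin{equation}\label{trace}
\sup_{[0,T]}\big(\|\eta\|_{W^1_q}+\|\vv\|_\CB\big)\le C\big(\|\eta(0)\|_{W^1_q}+\|\vv(0)\|_\CB+\|(\eta,\vv)\|_{\CY(T)}\big)
\end{equation}
with $C$ independent of $T$. To see this, subtract an extension of the initial value and reflect about $t=T$.

\begin{Lemma}\label{l:unif}
Let $\kappa(\Omega)\le K$. The following hold on $\Omega$ with constants depending only on $K$ and $\lambda$.

(a) The Poincar\'e inequalities are valid, $W^1_q$ is an algebra embedded in $L_\infty$, and $\|fg\|_2\le C\|f\|_q\|g\|_{H^1}$. In particular $W^1_q$ functions are multipliers of $H^1$.

(b) For $s\in\{2,q\}$ we have $\|f\|_{W^1_s}^2\le C\|f\|_s\|f\|_{W^2_q}$. For every $\lambda>0$,
\[
\|f\|_{W^1_\infty}\le\lambda\|f\|_{W^2_q}+C_\lambda\|f\|_2,\quad
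\|f\|_\infty\le\lambda\|f\|_{W^1_q}+C_\lambda\|f\|_2,\quad
\|f\|_q\le\lambda\|f\|_\CB+C_\lambda\|f\|_2 .
\]

(c) If $f\in L_2$ has zero mean, then $f=\dv\bpsi$ for some $\bpsi\in H^1_0$ with $\|\bpsi\|_{H^1}\le C\|f\|_2$.

(d) If $\WW$ is the skew part of the mean of $\nabla\vv$, then $\|\nabla\vv-\WW\|_2\le C\|\DD\vv\|_2$.
\end{Lemma}

\begin{proof}
Composition with a chart $\Phi$ of size at most $2K$ is an isomorphism of each of the spaces involved, with bounds depending on $K$. Hence (a) and (b) reduce to standard inequalities on $\CO$.

For (c) we use the Piola transform
\begin{equation}\label{piola}
\bpsi\circ\Phi=\frac{(\nabla\Phi)\hat\bpsi}{\det\nabla\Phi},\qquad(\dv\bpsi)\circ\Phi=\frac{\dv\hat\bpsi}{\det\nabla\Phi}.
\end{equation}
By (a) it maps $H^1_0(\CO)$ boundedly into $H^1_0(\Omega)$. So it suffices to solve $\dv\hat\bpsi=(f\circ\Phi)\det\nabla\Phi$ on $\CO$, which is Bogovskii's theorem \cite[Section III.3]{Ga}.

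By duality, (c) gives $\|f\|_2\le C\|\nabla f\|_{H^{-1}}$ for $f$ of zero mean. This implies (d), because second derivatives of $\vv$ are linear combinations of first derivatives of $\DD\vv$.
\end{proof}

When we return to Eulerian variables, the second derivatives of the chart affect only lower order terms.

\begin{Lemma}\label{l:tame}
Let $\Phi$ be a chart of $\Omega$ with $\|(\nabla\Phi)^{\pm1}\|_\infty\le K$ and $\|\nabla^2\Phi\|_q\le R$. Then, for $E=W^2_q$ and for $E=\CB$,
\[
\|\vv\circ\Phi^{-1}\|_{E(\Omega)}\le C(K)\|\vv\|_{E(\CO)}+C(K,R)\|\vv\|_{L_q(\CO)} .
\]
\end{Lemma}

\begin{proof}
The chain rule bounds $\|\vv\circ\Phi^{-1}\|_{W^2_q}$ by $C(K)(\|\vv\|_{W^2_q}+R\|\nabla\vv\|_\infty)$, and Lemma \ref{l:unif}(b) on $\CO$ gives the first case. Let $\mathsf K(s,\cdot)$ be the Peetre functional of the couple defining $\CB$. Write $\vv=\vv_0+\vv_1$ with $\|\vv_0\|_q+s\|\vv_1\|_{W^2_q}\le2\mathsf K(s,\vv)$. Since $\mathsf K(s,\vv)\le\|\vv\|_q$, we have $\|\vv_1\|_q\le3\|\vv\|_q$. The first case, together with the trivial bound for $s\ge1$, yields
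\[
\mathsf K(s,\vv\circ\Phi^{-1})\le C(K)\mathsf K(s,\vv)+C(K,R)\min(s,1)\|\vv\|_q .
\]
This proves the second case.
\end{proof}

\begin{Lemma}\label{l:kappa}
For every $K$ there is $\delta_*(K)>0$ such that $\kappa(\Omega_{t_0})\le K$ and $\int_{t_0}^t\|\nabla\vV\|_{W^1_q}ds\le\delta_*(K)$ imply $|\kappa(\Omega_t)-\kappa(\Omega_{t_0})|\le1$.
\end{Lemma}

\begin{proof}
Take a chart $\Phi$ of $\Omega_{t_0}$ of size at most $\kappa(\Omega_{t_0})+\frac12$. The size of $\bX_\vV(s;t_0,\Phi)$ is continuous in $s$. As long as it is below $K+2$, Lemma \ref{l:unif}(a) and \eqref{flow} show that it exceeds the size of $\Phi$ by at most $C(K)\delta_*\le\frac12$. Thus $\kappa(\Omega_t)\le\kappa(\Omega_{t_0})+1$. Reversing time gives the other inequality.
\end{proof}

\section{Local well-posedness}

\subsection{Linearization}

Following \cite{Da2}, we regard \eqref{lag} as an equation for the velocity alone. Let $K$ be the upper bound in Theorem \ref{t:loc}; constants in this section depend on $K$. Fix a chart $\Phi$ of $\Omega_0$ of size at most $2K$, and put
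\[
\bY_0(t)=\bX_\vV(t;0,\Phi),\qquad\hat\vV=\vV\circ\bY_0=\de_t\bY_0 .
\]
As in Lemma \ref{l:lag}, $\|\hat\vV\|_{\EE(1)}\le C$. By Lemma \ref{l:flow} the boundary condition for \eqref{lag} is $\tilde\vu=\hat\vV$ on $\de\CO$, and $\hat\vV$ does not depend on the unknown.

For $\bY\in W^2_q(\CO)$ define $B=(\nabla\bY)^{-\top}$ and $\tilde\vr$ as in \eqref{lag}, and set
\[
\CA(\bY)=\tilde\vr^{-1}\CL_B,\qquad\CP(\bY)=-\tilde\vr^{-1}\nabla_B\pi(\tilde\vr).
\]
Then $\vv=\tilde\vu-\hat\vV$ has to solve
\begin{equation}\label{fix}
\de_t\vv-\CA(\Phi)\vv=\mathbf F(\vv),\qquad\vv|_{\de\CO}=0,\qquad\vv(0)=(\vu_0-\vV(0))\circ\Phi,
\end{equation}
where
\[
\mathbf F(\vv)=\big(\CA(\bY)-\CA(\Phi)\big)\vv+\CA(\bY)\hat\vV+\CP(\bY)-\de_t\hat\vV,\qquad\bY=\bY_0+\int_0^t\vv\,ds .
\]

\subsection{Nonlinear estimates and fixed point argument}

Since $W^1_q$ is an algebra, $\CA$ and $\CP$ are bounded and Lipschitz on a ball around $\Phi$ in $W^2_q(\CO)$, whose radius depends only on $K$. Here $\CA$ takes values in the operators from $W^2_q$ to $L_q$, and $\CP$ in $L_q$. If $\|\vv_i\|_{\EE(T)}\le R$ for $i=1,2$, the corresponding maps satisfy
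\[
\sup_{(0,T)}\|\bY_i-\Phi\|_{W^2_q}\le CT^{1/p'}(1+R),\qquad\sup_{(0,T)}\|\bY_1-\bY_2\|_{W^2_q}\le T^{1/p'}\|\vv_1-\vv_2\|_{\EE(T)} .
\]
For $T$ small in terms of $K$ and $R$ we obtain
\begin{align*}
\|\mathbf F(\vv_1)\|_{L_p(0,T;L_q)}&\le C+CT^{1/p'}(1+R)R,\\
\|\mathbf F(\vv_1)-\mathbf F(\vv_2)\|_{L_p(0,T;L_q)}&\le CT^{1/p'}(1+R)\|\vv_1-\vv_2\|_{\EE(T)} .
\end{align*}
Choose first $R=R(K)$ large and then $T=T(K)$ small. Proposition \ref{p:lame} and the contraction principle give a solution of \eqref{fix}. The second estimate, with $R$ arbitrary, shows that any two solutions coincide near $t=0$.

\subsection{Return to Eulerian coordinates}\label{s:cont}

The map $\bY(t)\circ\bY_0(t)^{-1}$ is the sum of the identity and a function which vanishes on $\de\Omega_t$ and, for small $T$, has gradient at most $\frac12$. Extended by the identity, it is a bi-Lipschitz bijection of $\R^d$ fixing the complement of $\Omega_t$. Hence $\bY(t)$ is a chart of $\Omega_t$. Put $(\vr,\vu)=(\tilde\vr,\vv+\hat\vV)\circ\bY^{-1}$. We have $\vu,\nabla\vr\in L_\infty(0,T;L_q)$ and $\vu\in L_p(0,T;W^1_\infty)$, so $\vu\cdot\nabla\vu$ and $\vu\cdot\nabla\vr$ lie in $L_p(0,T;L_q)$. Thus $(\vr,\vu)$ is a strong solution. By Lemma \ref{l:lag} two strong solutions coincide for a short time, and then everywhere, by restarting at the last time of coincidence. This proves Theorem \ref{t:loc}.

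We shall also use the following \emph{continuation criterion}. If $T^*<\infty$ and
\[
\|\vw\|_{L_p(0,T^*;W^2_q)}+\|\dot\vw\|_{L_p(0,T^*;L_q)}<\infty,
\]
then the solution extends beyond $T^*$. Indeed, by \eqref{flow}, \eqref{lag} and \eqref{trace}, the functions $\bY$, $\tilde\vr$ and $\vw\circ\bY$ have limits at $T^*$ in $W^2_q$, $W^1_q$ and $\CB$, and $\tilde\vr$ stays away from zero. So Theorem \ref{t:loc} applies at time $T^*$.

\section{Global well-posedness}

\subsection{Linearization}

Put $\theta=h(\vr)-h(r)$ and $\vf=\CL\vV-\vr\vm$. Equations \eqref{CE}--\eqref{ME} become
\begin{align}
&\de_t\sigma+\dv(\sigma\vu)=-\dv(r\vw)-\ell,\label{eq:s}\\
&\vr\dot\vw-\CL\vw+\vr\nabla\theta=-\vr\,\vw\cdot\nabla\vV+\vf,\label{eq:w}
\end{align}
with $\vw=0$ on $\de\Omega_t$ and $\int_{\Omega_t}\sigma=0$. This form is suited to energy estimates. For the higher norms we use $\eta=\log(\vr/r)$, for which
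\begin{equation}\label{eq:eta}
\begin{aligned}
&\dot\vw-\vr^{-1}\CL\vw+\pi'(\vr)\nabla\eta=\vr^{-1}\vf-\vw\cdot\nabla\vV-\big(\pi'(\vr)-\pi'(r)\big)\nabla\log r,\\
&\dot\eta+\dv\vw=-\ell/r-\vw\cdot\nabla\log r .
\end{aligned}
\end{equation}
Under \eqref{G1}, Lemma \ref{l:lag} and \eqref{eq:eta} show that $(\eta,\vw)\circ\bY\in\CY(T)$. Since $\bY\in C([0,T];W^2_q)$, the norms of $L_q(\Omega_t)$ and $W^2_q(\Omega_t)$, pulled back to $\CO$, vary continuously with $t$, and so does their interpolation norm. Hence $z$ and $Z$ are continuous.

\subsection{Relative energy}

Let $H'=h$ and
\[
\CE(t)=\int_{\Omega_t}\Big(\frac12\vr|\vw|^2+H(\vr|r)\Big)dx,\qquad H(\vr|r)=H(\vr)-H(r)-h(r)(\vr-r).
\]
This is the relative energy of \cite{FJN}, used on moving domains in \cite{KNP1}. It is comparable to $z^2$ when $\vr$ and $r$ range in a compact subset of $(0,\infty)$. We have $D_tH(\vr|r)=\theta D_t\vr-h'(r)\sigma D_tr$, where
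\[
D_t\vr=-\dv(\vr\vw)-\vr\dv\vV,\qquad D_tr=\ell-r\dv\vV .
\]
Moreover $H(\vr|r)-\vr\theta=\pi(r)-\pi(\vr)$. Testing \eqref{eq:w} with $\vw$ and using the transport theorem, we get
\begin{equation}\label{rel}
\CE'+\int\St(\nabla\vw):\nabla\vw=\int\Big(\vf\cdot\vw-h'(r)\sigma\ell-\vr\,(\DD\vV)\vw\cdot\vw-\big(\pi(\vr)-\pi(r)-\pi'(r)\sigma\big)\dv\vV\Big).
\end{equation}
The dissipation does not contain $\sigma$. On a fixed domain this is remedied by a test function with prescribed divergence \cite{Pa}. Here we choose such a function at one instant and let the flow carry it.

\begin{Lemma}\label{l:en}
For every $R\ge1$ there are $\delta,c\in(0,1)$ and $C$ with the following property. Let $(\vr,\vu)$ be a strong solution on $J=(t_0,t_1)$, $|J|\le1$. Assume that $\|\DD\vV\|_{L_1(J;L_\infty)}\le\delta$ and
\begin{gather*}
\kappa(\Omega_t)+\|(\vr,r)\|_{W^1_q}+\|(1/\vr,1/r)\|_\infty+\|\vw\|_q\le R\quad\text{on }\overline J,\\
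\|\nabla\vV\|_{L_p(J;W^1_q)}+\|\vw\|_{L_p(J;W^2_q)}+\|\dot\vw\|_{L_p(J;L_q)}\le R .
\end{gather*}
For any decomposition $\vf=\vf_1+\vf_2+\vr\vf_3$ put
\[
F=\|\ell\|_{L_1(J;L_2)}+\|\vf_1\|_{L_1(J;L_2)}+\|\vf_2\|_{L_2(J;H^{-1})}+\langle\vf_3\rangle_J^{1/2}.
\]
Then
\begin{align}
&\sup_J\CE\le C\big(\CE(t_0)+F^2\big),\label{en1}\\
&\CE(t_1)+c\sup_J\CE\le\CE(t_0)+CF^2\qquad\text{if }|J|=1.\label{en2}
\end{align}
\end{Lemma}

\begin{proof}
All constants depend on $R$. Put
\[
S^2=\sup_J\CE,\qquad\CD^2=\int_J\int\St(\nabla\vw):\nabla\vw,\qquad\Gamma=\delta S^2+F(S+\CD)+F^2 .
\]
By Lemma \ref{l:unif}, $\|\vw\|_{L_2(J;H^1)}\le C\CD$ and $S+\|\vw\|_{L_2(J;W^1_q)}\le C$.

\textbf{Step 1: the test function.} Choose $\bpsi_0\in H^1_0(\Omega_{t_0})$ with $\dv\bpsi_0=\sigma(t_0)$ as in Lemma \ref{l:unif}(c). With $\bX=\bX_\vu(t;t_0,\cdot)$, define $\bxi$ and $\sigma_*$ by
\[
\bxi\circ\bX=\frac{(\nabla\bX)\bpsi_0}{\vr(t_0)},\qquad\sigma_*\circ\bX=\frac{\sigma(t_0)}{\det\nabla\bX}.
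\]
Since $(\vr\circ\bX)\det\nabla\bX=\vr(t_0)$, the field $\vr\bxi$ is the Piola transform \eqref{piola} of $\bpsi_0$. Together with \eqref{flow} this gives
\[
\bxi(t)\in H^1_0(\Omega_t),\qquad\|\bxi(t)\|_{H^1}\le CS,\qquad\dot\bxi=\bxi\cdot\nabla\vu,\qquad\dv(\vr\bxi)=\sigma_* .
\]
The norm $\|\sigma_*(t)\|_2$ is comparable to $\|\sigma(t_0)\|_2$. Also $\sigma_*$ solves \eqref{eq:s} with zero right hand side and $\sigma_*(t_0)=\sigma(t_0)$. Integration along $\bX$ yields
\begin{equation}\label{ss}
\sup_J\|\sigma-\sigma_*\|_2\le C(\CD+F).
\end{equation}
If $|J|=1$, we also use $\chi(t)=(t-t_0)(t_1-t)$.

\textbf{Step 2: the force.} For $\bpsi=\vw$ or $\bpsi=\chi\bxi$, and every interval $J'\subset J$, we claim that
\begin{equation}\label{force}
\Big|\int_{J'}\int\vf\cdot\bpsi\Big|\le C\Gamma .
\end{equation}
The contributions of $\vf_1$ and $\vf_2$ are at most $CF(S+\CD)$. In that of $\vr\vf_3$ we change variables by $\bX_\vV$ and integrate by parts in time. This bounds it by
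\[
C\langle\vf_3\rangle_J\big(\|\vr\bpsi\|_{L_\infty(J;L_2)}+\|D_t(\vr\bpsi)+\vr\bpsi\dv\vV\|_{L_1(J;L_2)}\big).
\]
The function in the last norm equals $\vr\dot\bpsi-\vr\bpsi\dv\vw-\vw\cdot\nabla(\vr\bpsi)$. Its $L_2$ norm is at most $C(\|\dot\bpsi\|_2+\|\vw\|_{W^1_q}\|\bpsi\|_{H^1})$, whose integral over $J$ is at most $C$ for both choices of $\bpsi$. So this contribution is at most $CF^2$, and \eqref{force} follows. Now \eqref{rel} gives
\begin{equation}\label{rel2}
\Big|\CE(t')-\CE(t)+\int_t^{t'}\!\!\int\St(\nabla\vw):\nabla\vw\Big|\le C\Gamma,\qquad t_0\le t\le t'\le t_1 .
\end{equation}
Hence $S^2+\CD^2\le2\CE(t_0)+C\Gamma$. For small $\delta$, Young's inequality gives \eqref{en1}.

\textbf{Step 3: the density.} Let $|J|=1$. Testing \eqref{eq:w} with $\chi\bxi$, we find
\[
\int_J\chi\int\theta\sigma_*=\int_J\int\Big(-\chi'\vr\vw\cdot\bxi+\chi\big[\St(\nabla\vw):\nabla\bxi-\vr\vw\cdot(\bxi\cdot\nabla\vu)+\vr(\vw\cdot\nabla\vV)\cdot\bxi-\vf\cdot\bxi\big]\Big).
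\]
Since $\nabla\vu$ and $\nabla\vV$ are bounded in $L_p(J;L_\infty)$, the right hand side is at most
\[
CS\big(\CD+\|\vw\|_{L_{p'}(J;L_2)}\big)+C\Gamma .
\]
As $p'<\infty$, we have $\|\vw\|_{L_{p'}(J;L_2)}\le\lambda S+C_\lambda\CD$ for every $\lambda>0$. On the left hand side, $\theta$ equals $\sigma$ times a factor lying between two positive constants. Therefore $\theta\sigma_*\ge C^{-1}\sigma_*^2-C|\sigma-\sigma_*|^2$. Using \eqref{ss} we conclude that, for every $\lambda>0$,
\[
\sup_J\|\sigma\|_2^2\le\lambda S^2+C_\lambda(\CD^2+\Gamma).
\]
Hence $\int_J\CE\le\frac12S^2+C(\CD^2+\Gamma)$. On the other hand $S^2\le\int_J\CE+\CD^2+C\Gamma$ by \eqref{rel2}. Combining these bounds and using \eqref{rel2} once more, we get
\[
S^2+\CD^2\le C(\CD^2+\Gamma)\le C\big(\CE(t_0)-\CE(t_1)\big)+C\Gamma .
\]
For small $\delta$, Young's inequality gives \eqref{en2}.
\end{proof}

\subsection{Nonlinear estimates for the global well-posedness}

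\begin{Lemma}\label{l:high}
Assume \eqref{G1}. There are $C_1\ge1$ and $\gamma_1>0$, depending only on $K$, such that for all $R,T\ge1$ there are $\ep_1,C_2>0$, depending only on $K,R,T$, with the following property. Let $(\vr,\vu)$ be a strong solution on $J=(t_0,t_1)$, $|J|\le T$, with
\[
N(J)\le R,\qquad\sup_Jz\le\ep_1,\qquad\|\DD\vV\|_{L_2(J;L_2)}\le\ep_1 .
\]
Then $r/2\le\vr\le2r$ on $J$, and
\begin{equation}\label{high}
N(J)+e^{\gamma_1|J|}Z(t_1)\le C_1\big(Z(t_0)+e^{\gamma_1T}\CR(J)\big)+C_2\sup_Jz .
\end{equation}
\end{Lemma}

\begin{proof}
Shift time so that $t_0=0$. Call a quantity \emph{negligible} if for every $\lambda>0$ it is bounded by
\[
\lambda N(J)+C(\lambda,K,R,T)\sup_Jz .
\]
This property survives multiplication by constants depending on $K,R,T$. By Lemma \ref{l:unif}(b), the norms
\begin{equation}\label{negl}
\|\vw\|_{L_p(J;W^1_\infty)},\qquad\|\vw\|_{L_\infty(J;L_q)},\qquad\|\sigma\|_{L_\infty(J;L_\infty)}
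\end{equation}
are negligible. In particular they tend to zero with $\ep_1$ when $K,R,T$ are fixed. So we may assume $r/2\le\vr\le2r$. Then the norms of $\sigma$ and $\eta=\log(1+\sigma/r)$ in $W^1_q$ are comparable, with constants depending only on $K$.

\textbf{Step 1: rotating Lagrangian coordinates.} Let $\WW(t)$ be the skew part of the mean of $\nabla\vV(t)$ over $\Omega_t$. By Lemma \ref{l:unif}(b) and (d),
\[
\int_J\|\nabla\vV-\WW\|_\infty\,dt\le\lambda C(K)T+C(\lambda,K)T^{1/2}\ep_1 .
\]
Hence $\alpha:=\int_J\|\nabla\vu-\WW\|_\infty dt$ tends to zero with $\ep_1$. Define rotations $Q(t)$ by $Q'=\WW Q$, $Q(0)=\II$. Take a chart $\Phi$ of $\Omega_{t_0}$ of size at most $2K$ and put
\[
\bY=\bX_\vu(t;0,\Phi),\quad B=(Q^\top\nabla\bY)^{-\top},\quad a=1/(\vr\circ\bY),\quad b=\pi'(\vr\circ\bY).
\]
We have
\[
\de_t(Q^\top\nabla\bY)=Q^\top(\nabla\vu\circ\bY-\WW)Q\;Q^\top\nabla\bY,\qquad\de_t\log(\vr\circ\bY)=-\operatorname{tr}(\nabla\vu\circ\bY-\WW).
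\]
For $\alpha\le1$ it follows that $\|(\nabla\bY)^{\pm1}\|_\infty\le C(K)$. It also follows that $(a,b,B)$ differs by at most $C(K)(\alpha+\|\sigma(0)\|_\infty)$ from
\[
(a_0,b_0,B_0)=\big(1/(r(0)\circ\Phi),\ \pi'(r(0)\circ\Phi),\ (\nabla\Phi)^{-\top}\big).
\]
This triple satisfies the assumption of Proposition \ref{p:var} with a constant depending only on $K$. By \eqref{flow}, $\|\nabla^2\bY\|_q+\|\nabla B\|_q\le C(K,R,T)$. Thus Proposition \ref{p:var} applies for small $\ep_1$, with $C_0$ and $\gamma_1$ depending only on $K$.

\textbf{Step 2: the right hand sides.} The operator $\CL$ commutes with rotations. By \eqref{eq:eta}, the functions $\tilde\eta=\eta\circ\bY$ and $\vv=Q^\top\vw\circ\bY$ solve \eqref{lin} with the right hand sides
\[
Q^\top\Big[\vr^{-1}\vf-\WW\vw-\vw\cdot\nabla\vV-\big(\pi'(\vr)-\pi'(r)\big)\nabla\log r\Big]\circ\bY,\qquad-\big[\ell/r+\vw\cdot\nabla\log r\big]\circ\bY .
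\]
Since $|\CL\vV|\le C|\nabla\DD\vV|$, we have
\[
\|\vr^{-1}\vf\|_{L_p(J;L_q)}+\|\ell/r\|_{L_p(J;W^1_q)}\le C(K)\CR(J).
\]
The other terms are negligible by \eqref{negl}, because
\begin{align*}
\|\WW\vw\|_q+\|\vw\cdot\nabla\vV\|_q&\le C(K)\|\nabla\vV\|_{W^1_q}\|\vw\|_q,\\
\|(\pi'(\vr)-\pi'(r))\nabla\log r\|_q+\|\vw\cdot\nabla\log r\|_{W^1_q}&\le C(K)\big(\|\sigma\|_\infty+\|\vw\|_{W^1_\infty}\big).
\end{align*}
The last term of \eqref{est:lin} is negligible too. By \eqref{est:lin} and \eqref{trace},
\[
\sup_Je^{\gamma_1t}\big(\|\tilde\eta\|_{W^1_q}+\|\vv\|_\CB\big)+\|\vv\|_{\EE(t_1)}\le C(K)\big(Z(0)+e^{\gamma_1T}\CR(J)\big)+\text{negligible terms}.
\]

\textbf{Step 3.} We return to $\Omega_t$ by Lemma \ref{l:tame} and the identity $\dot\vw=(Q\de_t\vv)\circ\bY^{-1}+\WW\vw$. This costs a factor $C(K)$ and further negligible terms. Therefore
\[
N(J)+e^{\gamma_1t_1}Z(t_1)\le C(K)\big(Z(0)+e^{\gamma_1T}\CR(J)\big)+\tfrac12N(J)+C(K,R,T)\sup_Jz,
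\]
which gives \eqref{high}.
\end{proof}

\subsection{Proof of Theorems \ref{t:gen} and \ref{t:glob}}

\begin{proof}[Proof of Theorem \ref{t:gen}]
With $C_1$ and $\gamma_1$ from Lemma \ref{l:high}, choose an integer $T$ such that $C_1e^{-\gamma_1T}\le\frac12$, and put
\[
A=C_1e^{\gamma_1T}KT+1,\qquad R=2(2C_1+1)A .
\]
Let $\ep_1$ and $C_2$ correspond to these $R$ and $T$, and assume $T\ep\le\ep_1/2$ and $\ep\le1$. All these constants, and all constants below, depend only on $K$.

\textbf{Step 1: global existence.} Let $J_n=(nT,(n+1)T)$. We prove by induction that the solution exists on $J_n$ and that
\begin{equation}\label{ind}
Z(nT)\le2A,\qquad N(J_n)\le R,\qquad\sup_{J_n}z\le\ep_1/2 .
\end{equation}
Suppose that this is known for the earlier intervals and that $Z(nT)\le2A$, as is the case for $n=0$. Let $J=(nT,t_1)\subset J_n$ be any interval on which the solution exists, with
\begin{equation}\label{boot}
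N(J)\le R,\qquad\sup_Jz\le\ep_1 .
\end{equation}
By Theorem \ref{t:loc} and continuity, all short intervals have this property.

By Lemma \ref{l:high}, $r/2\le\vr\le2r$ on $(0,t_1)$. By \eqref{G1}, \eqref{G2} and Lemma \ref{l:unif}(b), $\sup_t\|\DD\vV\|_{L_1(I_t;L_\infty)}$ tends to zero with $\ep$. So for small $\ep$ Lemma \ref{l:en} applies on every interval $I_k\cap(0,t_1)$ with $k$ an integer. We take $\vf_1=0$, $\vf_2=\CL\vV$ and $\vf_3=-\vm$. As $\|\CL\vV\|_{H^{-1}}\le C\|\DD\vV\|_2$, we have $F^2\le C\ep$. Thus
\[
\CE(k+1)\le(1-c)\CE(k)+C\ep\qquad\text{for }k+1\le t_1 .
\]
Together with \eqref{en1}, this gives $z\le C\ep^{1/2}$ on $(0,t_1)$, with $C$ independent of $n$. Fix $\ep$ so that $C\ep^{1/2}\le\min(\ep_1/2,1/C_2)$. Since $\CR(J)\le KT$, estimate \eqref{high} yields
\[
N(J)+e^{\gamma_1|J|}Z(t_1)\le2C_1A+A=R/2 .
\]
Both inequalities in \eqref{boot} have improved by a factor of two. By continuity and the criterion of Section \ref{s:cont}, we may take $J=J_n$. Finally
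\[
Z((n+1)T)\le e^{-\gamma_1T}(2C_1+1)A\le2A .
\]
This proves \eqref{ind} for all $n$.

\textbf{Step 2: proof of \eqref{est:gen}.} We apply Lemma \ref{l:en} again, now with $\vf_1=\vf$, so that $F\le C\CR(J)$. Together with \eqref{high}, it gives
\begin{align*}
\CE(k+1)&\le(1-c)\CE(k)+C\CR(I_k)^2,\\
Z((n+1)T)&\le\tfrac12Z(nT)+C\CR(J_n)+C\sup_{J_n}z .
\end{align*}
Choose $\gamma>0$ with $e^{-2\gamma}>1-c$ and $e^{-\gamma T}>\frac12$. Fix $t$ and let
\[
\Lambda=Z(0)+\sup_{0\le s\le t}e^{\gamma s}\CR(I_s).
\]
Then $\CR\big((s,s+T)\cap(0,t+1)\big)\le C\Lambda e^{-\gamma s}$ for $s\ge0$. The first recursion and \eqref{en1} give $z(s)\le C\Lambda e^{-\gamma s}$ for $s\le t+1$. The second then gives $Z(nT)\le C\Lambda e^{-\gamma nT}$ for $nT\le t+1$. At most two of the intervals $J_n\cap(0,t+1)$ meet $I_t$. Applying \eqref{high} to them, we get $N(I_t)\le C\Lambda e^{-\gamma t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:glob}]
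By \eqref{H1}, $r=M/|\Omega_t|$ is bounded from above and below. Moreover
\[
\ell=r\Big(\dv\vV-\frac1{|\Omega_t|}\int_{\Omega_t}\dv\vV\Big),\qquad\vm=D_t\vV .
\]
So $\CR(I_t)\le C[\vV]_t$, and \eqref{G1} holds with a larger $K$. Choose $\bc$ with $\|\vV-\bc\|_2\le2\ep$ on $I_t$. Lemma \ref{l:unif} gives
\[
\|\nabla\vV\|_2^2\le C\|\vV-\bc\|_2\|\vV-\bc\|_{W^2_q}\le C\ep\big(\ep+\|\nabla\vV\|_{W^1_q}\big).
\]
Hence the terms with $\DD\vV$ and $\ell$ in \eqref{G2} are at most $C\ep^{1/2}$. The integral of $\vm$ over $(t,s)$ along $\bX_\vV$ equals $(\vV(s)-\bc)\circ\bX_\vV(s;t,\cdot)-(\vV(t)-\bc)$, so $\langle\vm\rangle_{I_t}\le C\ep$. Thus Theorem \ref{t:gen} applies when $\ep$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{t:deg}}

We need two observations. First, if $\kappa(\Omega_s)\le K$ on $I_t$ and $[\vV]_t\le K$, then
\begin{equation}\label{osc}
\inf_\bc\sup_{s\in I_t}\|\vV(s)-\bc\|_2\le C(K)[\vV]_t .
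\end{equation}
To see this, pick $s_0\in I_t$ with $\|\nabla\vV(s_0)\|_q\le[\vV]_t$ and let $\bc$ be the mean of $\vV(s_0)$. Then apply Poincar\'e's inequality at $s_0$ and integrate $D_t\vV$ along $\bX_\vV$. Second, if $\tau$ is an integer, the proof of Theorem \ref{t:glob} up to time $\tau+1$ uses the hypotheses only on $[0,\tau+1]$.

Apply Theorem \ref{t:glob} with $K=j+2+M+1/M$, $j=1,2,\dots$. We obtain $\beta_j\in(0,1]$ and $C^{(j)},\gamma^{(j)}>0$ with the following property. Suppose that $\tau$ is an integer, $\kappa(\Omega_t)\le j+2$ on $[t_0,t_0+\tau+1]$, $Z(t_0)\le\beta_j$, and $[\vV]_t\le\ep\le\beta_j$ on $[t_0,t_0+\tau]$. Then the solution exists up to time $t_0+\tau+1$, and
\[
Z(t_0+\tau)\le C^{(j)}\big(e^{-\gamma^{(j)}\tau}+\ep\big).
\]
We may assume that $\beta_j$ decreases. Choose integers $\tau_j\ge1$, and then a decreasing sequence $\ep^{(j)}\in(0,\beta_j]$, such that
\[
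C^{(j)}\big(e^{-\gamma^{(j)}\tau_j}+\ep^{(j)}\big)\le\beta_{j+1},\qquad(\tau_j+1)\ep^{(j)}\le\delta_*(j+1).
\]
Set $\ep_M(k)=\ep^{(\lfloor k\rfloor+1)}$.

Suppose that the solution exists up to $t_0$ and that $Z(t_0)\le\beta_j$ with $j=\lfloor\kappa(\Omega_{t_0})\rfloor$. This holds for $t_0=0$. Whenever $\kappa(\Omega_t)\ge j-1$, we have $[\vV]_t\le\ep^{(j)}$. Lemma \ref{l:kappa}, applied successively on $[t_0,t_0+k]$ for $k=1,\dots,\tau_j+1$, therefore shows that $j-1\le\kappa(\Omega_t)<j+2$ on $[t_0,t_0+\tau_j+1]$. So the solution reaches $t_0+\tau_j$, and $Z(t_0+\tau_j)\le\beta_{j+1}$. Since $\lfloor\kappa(\Omega_{t_0+\tau_j})\rfloor\le j+1$, the argument can be repeated. Every step has length at least one, so the solution is global.\qed

\begin{Remark}\label{r:slow}
Let $\vV$ be arbitrary. Solve $\lambda'=g(\lambda)$, $\lambda(0)=0$, where $g$ is smooth and decreasing, $0<g\le1$ and $|g'|\le1$. Then $\lambda(t)\to\infty$, and $\vV^\lambda(t,x)=\lambda'(t)\vV(\lambda(t),x)$ generates the domains $\Omega_{\lambda(t)}$. Its acceleration is $\lambda''\vV+(\lambda')^2D_t\vV$, and $|\lambda''|\le\lambda'$. Hence
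\[
[\vV^\lambda]_t\le g(\lambda(t))^{1/p'}\big([\vV]_{\lambda(t)}+\|\vV\|_{L_p(I_{\lambda(t)};L_q)}\big).
\]
So $\vV^\lambda$ satisfies the condition of Theorem \ref{t:deg} if $g$ is small enough.
\end{Remark}

\subsection{Proof of Theorem \ref{t:stab}}

By Theorem \ref{t:gen}, both solutions satisfy
\begin{equation}\label{bd}
r/2\le\vr\le2r,\qquad N(I_t)\le C(e^{-\gamma t}+\ep).
\end{equation}
The field $\vu_2$ generates the same domains and boundary values as $\vV$, and Lemma \ref{l:en} requires only $W^1_q$ regularity of the reference density. We may therefore use \eqref{rel} and Lemma \ref{l:en} for $(\vr_1,\vu_1)$ with $(r,\vV)$ replaced by $(\vr_2,\vu_2)$. By \eqref{bd}, the bounds in the lemma hold with $R=R(K)$. Now $\ell=0$ and
\[
\vf=-\frac{\vr_1-\vr_2}{\vr_2}\,\CL\vu_2,\qquad\|\vf\|_{H^{-1}}^2\le C\|\CL\vu_2\|_q^2\,\CE ,
\]
where we used Lemma \ref{l:unif}(a). By \eqref{bd}, $\|\DD\vu_2\|_{L_p(I_t;W^1_q)}\le C(e^{-\gamma t}+\ep)$. Since $p\ge2$, the choice $\vf_2=\vf$ on $I_t$ gives
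\[
F^2\le C(e^{-\gamma t}+\ep)^2\sup_{I_t}\CE .
\]
For small $\ep$ and $t\ge t_*(K)$, estimate \eqref{en2} thus yields $\CE(t+1)\le(1-c/2)\CE(t)$. On $(0,t_*+1)$ we apply Gronwall's lemma to
\[
\CE'\le C\big(\|\nabla\vu_2\|_\infty+\|\CL\vu_2\|_q^2\big)\CE,
\]
which follows from \eqref{rel}. This proves (i), with a smaller $\gamma$, for any two solutions of mass $M$ that obey \eqref{bd}.

For (ii) we use the stability method of \cite{Va}. Let $(\vr,\vu)$ be the solution with data $(r(0),\vV(0))$. Its shift by $P$ solves the same equations and obeys \eqref{bd}. By the estimate just proved, the shifts $(\vr,\vu)(\cdot+nP)$ form a Cauchy sequence in $L_\infty(0,\infty;L_2)$. By \eqref{bd} they are bounded in the class of strong solutions on every finite interval. These two facts allow us to pass to the limit in \eqref{CE}, \eqref{ME} and the boundary condition. The limit is a $P$-periodic strong solution of mass $M$. It attracts $(\vr,\vu)$ exponentially, and by (i) it attracts the other solutions as well.\qed

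\section{Blow-up without smallness}

We prove Theorem \ref{t:blow}. Let $d=3$ and $\pi(\vr)=\frac57\vr^{7/5}$. By \cite[Theorem 1.3]{BCG}, system \eqref{CE}--\eqref{ME} has a smooth, radially symmetric solution of finite energy on $[0,T)\times\R^3$, for some $T<\infty$, with the following properties. Its density is positive and tends to a constant $\vr_c>0$ at infinity, and $\vr(t,0)\to\infty$ as $t\to T$. For radial flows the viscosities enter only through $\beta=\mu+\nu$, which can be normalized by scaling.

We shall restrict this solution to a ball carried by the flow. To do so we must show that its boundary has bounded acceleration up to time $T$.

Let $X(t,m)$ be the radius of the ball of mass $|\mathbb S^2|\,m$. Let $U=X_t$ be the velocity, $\tau=1/\vr$ the specific volume, $\Pi=\frac57\tau^{-7/5}$ the pressure, and $G=\beta\tau_t/\tau-\Pi$. The equations read
\[
X^2X_m=\tau,\qquad\tau_t=(X^2U)_m,\qquad U_t=X^2G_m ,
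\]
and the energy inequality gives
\begin{equation}\label{rad:en}
\sup_{t<T}\int_0^2\big(U^2+\Psi(\tau)\big)\,dm+\int_0^T\!\!\int_0^2\frac{\tau_t^2}\tau\,dm\,dt\le C .
\end{equation}
Here $\Psi(\tau)=\tau H(1/\tau\,|\,\vr_c)$ is nonnegative and convex, and it tends to infinity as $\tau\to0$ and as $\tau\to\infty$. Below $m\in[1,2]$, and $\approx$ means comparability uniformly for $t<T$.

\textbf{Step 1: bounds for $\tau$.} We use the representation argument of \cite{KS}. By Jensen's inequality, the means of $\tau$ over $(0,1)$ and $(1,2)$ are $\approx1$. Hence $X\approx1$. The identity $G_m=(U/X^2)_t+2U^2/X^3$ and \eqref{rad:en} show that
\[
\int_0^tG(s,m)\,ds=\beta g(t)+O(1)
\]
for a function $g$ of time alone. With $A=\exp(\beta^{-1}\int_0^t\Pi\,ds)$, the definition of $G$ gives $\tau\approx e^gA$. Then $(A^{7/5})_t\approx e^{-7g/5}$, and so $A^{7/5}\approx1+\int_0^te^{-7g/5}ds$. Thus $\tau$ is comparable to a function of time alone. In view of its mean, $\tau\approx1$. By \eqref{rad:en}, $G\in L_2((0,T)\times(1,2))$.

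\textbf{Step 2: bounds for $G$.} The equations give $|U_m|\le C(1+|U|+|G|)$, and so $\|U\|_\infty\le C(1+\|G\|_2)$. Differentiating $\tau G=\beta(X^2U)_m-\tau\Pi$ in time, we find
\begin{equation}\label{rad:G}
\tau G_t-\beta(X^4G_m)_m=2\beta(XU^2)_m-\tau_tG-(\tau\Pi)_t=O(1+U^2+G^2).
\end{equation}
Multiply by $\chi^2G$ with $\chi\in C^\infty_c(1,2)$. We have $\int|U|^3\le C(1+\|G\|_2)$ and
\[
\int\chi^2|G|^3\le\|\chi G\|_\infty\|\chi G\|_2\|G\|_2\le C\big(\|\chi G_m\|_2+\|G\|_2\big)\|\chi G\|_2\|G\|_2 .
\]
Therefore
\[
\frac{d}{dt}\int\tau\chi^2G^2+C^{-1}\int\chi^2G_m^2\le C\big(1+\|G\|_2^2\big)\Big(1+\int\tau\chi^2G^2\Big).
\]
All further bounds are local in $m\in(1,2)$ and hold up to time $T$. Gronwall's lemma gives $G\in L_\infty(L_2)\cap L_2(H^1)$. Hence $G\in L_6$ in space-time, $U$ is bounded and $X$ is Lipschitz. From
\[
\beta(\log\tau)_{mt}=G_m-\tfrac75\Pi\,(\log\tau)_m
\]
we get $\tau_m\in L_\infty(L_2)$. As $\tau_t\in L_\infty(L_2)$ too, $\tau$ is H\"older continuous. So \eqref{rad:G} is a uniformly parabolic equation
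\[
G_t-\beta X^4\tau^{-1}G_{mm}=O(1+G^2+|G_m|)
\]
with a uniformly continuous leading coefficient. The interior $L_2$ estimate \cite[Chapter IV]{LSU} gives $G_t,G_{mm}\in L_2$, whence $G\in L_\infty$ and $G_m\in L_6$. The interior $L_6$ estimate then gives $G_t,G_{mm}\in L_6$, whence $G_m\in L_\infty$.

\textbf{Step 3.} Since $X_{tt}=X^2G_m$, the radius $X_*(t)=X(t,\frac32)$ belongs to $W^2_\infty(0,T)$, and $X_*\approx1$. Extend it to a positive function in $W^2_\infty(0,\infty)$ which is constant for large $t$, and set $\vV=(X_*'/X_*)\,x$. The domains $\Omega_t=\{|x|<X_*(t)\}$, the field $\vV$ and the restricted data satisfy \eqref{H1} for some $K$. The restriction of the imploding solution to $\Omega_t$ equals $\vV$ on the boundary. It is therefore the unique strong solution on $(0,T')$ for every $T'<T$, and its density is unbounded as $t\to T$.\qed

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol. I}, Birkh\"auser, 1995.

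\bibitem{BCG} T. Buckmaster, G. Cao-Labora, J. G\'omez-Serrano, Smooth imploding solutions for 3D compressible fluids, \emph{Forum Math. Pi} 13 (2025); arXiv:2208.09445.

\bibitem{Da1} R. Danchin, On the solvability of the compressible Navier--Stokes system in bounded domains, \emph{Nonlinearity} 23 (2010).

\bibitem{Da2} R. Danchin, A Lagrangian approach for the compressible Navier--Stokes equations, \emph{Ann. Inst. Fourier} 64 (2014).

\bibitem{DT} R. Danchin, P. Tolksdorf, Critical regularity issues for the compressible Navier--Stokes system in bounded domains, arXiv:2201.03823.

\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type, \emph{Mem. Amer. Math. Soc.} 166 (2003), no. 788.

\bibitem{ES} Y. Enomoto, Y. Shibata, On the $\mathcal R$-sectoriality and the initial boundary value problem for the viscous compressible fluid flow, \emph{Funkcial. Ekvac.} 56 (2013).

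\bibitem{FKTW} R. Farwig, H. Kozono, K. Tsuda, D. Wegmann, The time periodic problem of the Navier--Stokes equations in a bounded domain with moving boundary, \emph{Nonlinear Anal. Real World Appl.} 61 (2021).

\bibitem{FT} R. Farwig, K. Tsuda, Time periodic problem of the Navier--Stokes equations in an exterior domain with periodically moving boundary, arXiv:2608.28999.

\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, \emph{J. Math. Fluid Mech.} 14 (2012).

\bibitem{FKNNS} E. Feireisl, O. Kreml, \v{S}. Ne\v{c}asov\'a, J. Neustupa, J. Stebel, Weak solutions to the barotropic Navier--Stokes system with slip boundary conditions in time dependent domains, \emph{J. Differential Equations} 254 (2013).

\bibitem{FNS} E. Feireisl, J. Neustupa, J. Stebel, Convergence of a Brinkman-type penalization for compressible fluid flows, \emph{J. Differential Equations} 250 (2011).

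\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977).

\bibitem{KNP1} O. Kreml, \v{S}. Ne\v{c}asov\'a, T. Piasecki, Local existence of strong solutions and weak-strong uniqueness for the compressible Navier--Stokes system on moving domains, arXiv:1712.04568.

\bibitem{KNP} O. Kreml, \v{S}. Ne\v{c}asov\'a, T. Piasecki, Compressible Navier--Stokes system on a moving domain in the $L_p-L_q$ framework, arXiv:1910.09624.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Liu} X. Liu, Compressible viscous flows in a symmetric domain with complete slip boundary, arXiv:1612.07934.

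\bibitem{MN} A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, \emph{Comm. Math. Phys.} 89 (1983).

\bibitem{MP} A. Matsumura, M. Padula, Stability of stationary flow of compressible fluids subject to large external potential forces, \emph{Stab. Appl. Anal. Contin. Media} 2 (1992).

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel, On the implosion of a compressible fluid I, II, \emph{Ann. of Math.} 196 (2022).

\bibitem{MZ} P. B. Mucha, W. M. Zaj\c{a}czkowski, On a $L_p$-estimate for the linearized compressible Navier--Stokes equations with the Dirichlet boundary conditions, \emph{J. Differential Equations} 186 (2002).

\bibitem{Pa} M. Padula, On the exponential stability of the rest state of a viscous compressible fluid, \emph{J. Math. Fluid Mech.} 1 (1999).

\bibitem{ST} Y. Shibata, K. Tanaka, On a resolvent problem for the linearized system from the dynamical system describing the compressible viscous fluid motion, \emph{Math. Methods Appl. Sci.} 27 (2004).

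\bibitem{So} V. A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, \emph{J. Soviet Math.} 14 (1980).

\bibitem{Va} A. Valli, Periodic and stationary solutions for compressible Navier--Stokes equations via a stability method, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 10 (1983).

\bibitem{YZ} H. Yin, L. Zhang, On compressible smooth viscous fluids in slowly expanding balls, \emph{Anal. Theory Appl.} 35 (2019).

\end{thebibliography}

\end{document}
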